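\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\be}{\mathcal{B}}
\newcommand{\bv}{\mathcal{B}_\varphi}
\newcommand{\ce}{\mathscr{K}}
\newcommand{\lb}{\mathcal{L}_{\mathcal{B}}}
\newcommand{\uf}{\mathcal{U}}
\newcommand{\ec}{\ce\bv\operatorname{CF}}

\begin{document}

\title[Existentially closed fields with operators via ultrapowers]{Existentially closed fields with operators\\ via ultrapowers}
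\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gogolok proved that, under two finiteness assumptions, the fields with operators which are existentially closed within a given definable class of extensions form an elementary class, axiomatized by the existence of points on $\be$-varieties. We give a short proof of this theorem under the same hypotheses. The points provided by the axioms are glued into one embedding of the given extension into an ultrapower of the base field, so no analysis of formulas is needed. We also check the hypotheses for the standard examples.
\end{abstract}
\maketitle

\section{Introduction}

Our subject is existential closedness for fields with operators. Derivations and endomorphisms are the familiar operators, and Moosa and Scanlon \cite{MS} treat both as homomorphisms $K\to K\otimes_k B$ for a finite algebra $B$ over a base field $k$ (see \cite{BHKK} for positive characteristic). Gogolok and Kowalski \cite{GK} replace the tensor product by a ring scheme $\be$, which brings in further examples such as derivations of the Frobenius map.

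One wants to know whether the fields with operators which are existentially closed in all extensions, or in all extensions of a given kind, form an elementary class. Positive answers include:
\begin{enumerate}
\item the geometric axioms of Pierce and Pillay for differentially closed fields \cite{PP}, and their versions for free operators \cite{MS, BHKK, GK},
\item model companions for actions of finite group schemes on fields \cite{HK} and of finite groups on differential fields \cite{HL},
\item the axioms for separably differentially closed fields \cite{IL}.
\end{enumerate}
The main result of Gogolok's paper \cite{G}, Theorem 5.13 there, is a general criterion of this type. It is proved by following one existential formula through a chain of reductions. The formula is put into a normal form, moved to a finitely generated extension, turned into a formula of the ring language by a section of a prolongation, and then specialized.

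We prove the same theorem without these reductions (see Theorem \ref{main}). A point of a $\be$-variety over $K$ is a homomorphism into $K$. An ultraproduct of such homomorphisms is a homomorphism from the whole extension field into an ultrapower of $K$, and it is injective because its domain is a field. The only outside result we use for this is \L o\'s's theorem. Remarks \ref{compare} and \ref{credit} relate the argument to earlier work.

Sections \ref{sec: prelim} and \ref{sec: var} set up the language and Section \ref{sec: main} contains the proof. Section \ref{sec: apl} concerns the separate task of checking the hypotheses in examples.

\section{Preliminaries on \texorpdfstring{$\be$}{B}-operators}\label{sec: prelim}

The definitions below come from \cite{GK} and \cite{G}. All fields extend a fixed field $k$, and all algebras are commutative and unital.

\begin{definition}
A \textbf{coordinate $k$-algebra scheme} $\be$ assigns to each $k$-algebra $R$ a commutative ring $\be(R)$ with additive group $R^e$, together with a ring homomorphism $\iota\colon R\to\be(R)$. The multiplication and $\iota$ are given by fixed polynomials over $k$. The first projection $\pi\colon\be(R)\to R$ is required to be a ring homomorphism with $\pi\circ\iota=\id$.
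\end{definition}

Applying a $k$-algebra map $h\colon R\to S$ to each coordinate gives a ring homomorphism $\be(h)\colon\be(R)\to\be(S)$.

\begin{definition}
A \textbf{$\be$-operator} on $R$ is a $k$-algebra map $\partial=(\partial_1,\dotsc,\partial_e)\colon R\to\be(R)$ with $\partial_1=\id$. If $R$ is a field, we call $(R,\partial)$ a \textbf{$\be$-field}. A subalgebra of $R$ is \textbf{$\partial$-stable} if it is closed under every $\partial_i$.
\end{definition}

The language $\lb$ consists of the ring language, constants for $k$ and the symbols $\partial_i$. For a finite tuple or set $a$, we write $\partial a$ for the tuple of all $\partial_i(x)$ with $x$ in $a$. It contains $a$.

\begin{definition}\label{iter}
Let $\theta(x)$ be a quantifier-free $\lb$-formula in one variable. The sentence $\varphi=\forall x\,\theta(x)$ is an \textbf{iterativity condition} if
\begin{enumerate}
\item a $\be$-field satisfies $\varphi$ as soon as $\theta$ holds on a set generating it as a field,
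\item every $\be$-field of the form $(K,\iota)$ satisfies $\varphi$.
\end{enumerate}
The $\be$-fields satisfying $\varphi$ are called \textbf{$\bv$-fields}.
\end{definition}

From now on $\be$ and an iterativity condition $\varphi$ are fixed.

\section{\texorpdfstring{$\be$}{B}-varieties}\label{sec: var}

Let $(K,\partial)$ be a $\bv$-field. Varieties over $K$ are affine, reduced and $K$-irreducible.

\begin{definition}\label{bvar}
A \textbf{$\be$-variety} over $K$ is a variety $V$ with a $\be$-operator on $K[V]$ extending $\partial$. It is a \textbf{$\bv$-variety} if this operator extends to $K(V)$ and makes it a $\bv$-field.
\end{definition}

Write $K[V]=K[b]=K[X_1,\dotsc,X_n]/(f_1,\dotsc,f_m)$, where $b$ is the image of $X$. Choose $s_i\in K[X]^e$ with first coordinate $X_i$ such that $\partial(b_i)=s_i(b)$, and denote the $\be$-variety by $(V,s)$. A \textbf{$K$-rational $\be$-point} of $(V,s)$ is a solution in $K$ of the system
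\begin{equation}\label{system}
f_1(x)=\dotsb=f_m(x)=0,\qquad \partial(x_i)=s_i(x)\quad(i=1,\dotsc,n).
\end{equation}
If $d$ bounds the degrees of all these polynomials, we call the tuple of their coefficients a \textbf{code} of size $(n,m,d)$.

\begin{remark}
In \cite{G}, $s$ is a section of the prolongation $\tau^\partial V\to V$. This is the same notion. The equations of $\tau^\partial V$ are the coordinates of $f_j^\partial(Y)=0$, where $f_j^\partial$ arises by applying $\partial$ to the coefficients of $f_j$ and each $Y_i$ ranges over $\be$. So $s$ is a section exactly when all $f_j^\partial(s(b))$ vanish in $\be(K[V])$, that is, when $b_i\mapsto s_i(b)$ extends $\partial$ to $K[V]$. Prolongations will play no further role.
\end{remark}

\begin{lemma}\label{points}
If $c$ is a $K$-rational $\be$-point of $(V,s)$, then the $K$-algebra map $h\colon K[V]\to K$ with $h(b)=c$ commutes with $\partial_1,\dotsc,\partial_e$.
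\end{lemma}
\begin{proof}
The ring homomorphisms $\be(h)\circ\partial$ and $\partial\circ h$ agree on $K$, and both send $b_i$ to $s_i(c)$.
\end{proof}

\section{Elementarity of relative existential closedness}\label{sec: main}

Let $\ce$ be a class of extensions $K\subseteq L$ of $\bv$-fields, considered up to isomorphism.

\begin{definition}\label{closed}
A $\bv$-field $K$ is \textbf{$\ce$-closed} if it is existentially closed, as an $\lb$-structure, in each $L$ such that $K\subseteq L$ belongs to $\ce$. A $\bv$-variety $(V,s)$ over $K$ is \textbf{of type $\ce$} if $K\subseteq K(V)$ belongs to $\ce$. The class $\ce$ is \textbf{definable} if for each size there is an $\lb$-formula which defines, in every $\bv$-field, the set of codes of that size of $\bv$-varieties of type $\ce$.
\end{definition}

The two finiteness hypotheses are Assumptions 5.6 and 5.10 of \cite{G}.

\begin{assumption}\label{ass1}
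For every $K\subseteq L$ in $\ce$ and every finite tuple $a$ from $L$, some field $F\supseteq K(\partial a)$, finitely generated over $K$, carries a $\be$-operator $\partial'$ which agrees with $\partial$ on $K(a)$ and for which $(K,\partial)\subseteq(F,\partial')$ belongs to $\ce$.
\end{assumption}

\begin{assumption}\label{ass2}
For every extension of $\bv$-fields $K\subseteq K(a)$ with $a$ finite, some finite tuple $b$ from $K(a)$ contains $a$ and generates a $\partial$-stable algebra $K[b]$.
\end{assumption}

\noindent\textbf{Axioms for $\ec$}
\begin{quote}
$K$ is a $\bv$-field, and each $\bv$-variety of type $\ce$ over $K$ has a $K$-rational $\be$-point.
\end{quote}

\begin{theorem}[{\cite[Theorem 5.13]{G}}]\label{main}
Let $\ce$ be definable and let Assumptions \ref{ass1} and \ref{ass2} hold. Then the $\ce$-closed $\bv$-fields are exactly those satisfying the Axioms for $\ec$, and they form an elementary class.
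\end{theorem}

\begin{proof}
If $K$ is $\ce$-closed and $(V,s)$ is of type $\ce$, then \eqref{system} has a solution in $K$, since it has the solution $b$ in $K(V)$.

Conversely, let $K$ satisfy the axioms and let $K\subseteq L$ be in $\ce$. For a finite set $a\subseteq L$, take $(F,\partial')$ from Assumption \ref{ass1}. Assumption \ref{ass2}, applied to generators of $F$ which include $a$, gives a $\partial'$-stable algebra $K[b]\supseteq a$ with fraction field $F$. This is the coordinate ring of a $\bv$-variety of type $\ce$, which has a $K$-rational $\be$-point. As $\partial'a=\partial a$, the map of Lemma \ref{points} restricts to a $K$-algebra map
\[
h_a\colon K[\partial a]\to K\quad\text{such that}\quad h_a(\partial_i x)=\partial_i h_a(x)\ \text{ for all } x\in a \text{ and } i\leqslant e.
\]
Let $\uf$ be an ultrafilter on the set of finite subsets of $L$ which contains $\{a: x\in a\}$ for each $x\in L$. Any two elements of $L$ lie in $\uf$-almost all $a$, so
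\[
h\colon L\to K^{\uf},\qquad h(x)=(h_a(x))_a/\uf
\]
is a well-defined $K$-algebra map commuting with every $\partial_i$. It is injective because $L$ is a field. Hence an existential $\lb(K)$-sentence true in $L$ is true in $K^\uf$, and so in $K$ by \L o\'s's theorem. Thus $K$ is $\ce$-closed.

Finally, as $\ce$ is definable, for each size a single $\lb$-sentence says that \eqref{system} is solvable for every code of a $\bv$-variety of type $\ce$.
\end{proof}

\begin{remark}\label{compare}
The first implication is argued as in \cite{G}, and so is the use of the two assumptions to produce a $\be$-variety. The difference lies in what is done with its point. Passing from $\partial$ to $\partial'$ changes iterated terms such as $\partial_i\partial_j x$, and specializing to a point can destroy inequations. For this reason \cite{G} first rewrites formulas without iterates and inequations (Lemma 5.5, stated there without proof). It then carries that form through an auxiliary class of finitely generated extensions (Lemma 5.9) and through a specialization (Proposition 5.12). We need none of these three statements. The maps $h_a$ may have kernels and may mistreat iterates, but their limit $h$ is an embedding and preserves all quantifier-free formulas at once.
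\end{remark}

\begin{remark}\label{credit}
Testing existential closedness by an embedding into an ultrapower is a classical device. Its link with rational points of varieties is standard for pure fields, see \cite{Pop}. A related compactness argument for difference fields appears in \cite[Section 2.3]{Mo}, and points are treated as differential homomorphisms into the base field in \cite{LT}.
\end{remark}

\begin{remark}\label{readings}
The wording of the definability hypothesis in \cite{G} could also be read as asking only for a formula which is correct on tuples already known to code $\bv$-varieties. This gives the same theorem: under Assumption \ref{ass2} those tuples form a definable set, by Proposition \ref{definable} below.
\end{remark}

\section{Applications}\label{sec: apl}

To apply Theorem \ref{main} one has to check its hypotheses. We will use the following observation to pass to fraction fields.

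\begin{lemma}\label{units}
Let $F\subseteq L$ be fields. If $u\in\be(F)$ is invertible in $\be(L)$, then $u^{-1}\in\be(F)$. In particular, if a $\be$-operator on $L$ maps a subring into $\be(F)$, then it maps the fraction field of that subring into $\be(F)$.
\end{lemma}
\begin{proof}
The two natural maps $\be(L)\to\be(L\otimes_F L)$ agree on $u$, hence on $u^{-1}$. So each coordinate $v$ of $u^{-1}$ satisfies $v\otimes1=1\otimes v$, which forces $v\in F$.
\end{proof}

\subsection{Definable classes of extensions}

\begin{fact}[van den Dries and Schmidt \cite{DS}]\label{bounds}
Fix $n,m,d$, and let $g,f_1,\dotsc,f_m$ range over polynomials of degree at most $d$ in $n$ variables over a field. Put $I=(f_1,\dotsc,f_m)$. Each of the conditions ``$g\in I$'', ``$I$ is prime'' and ``$I$ is radical'' is expressed by a ring formula in the coefficients which does not depend on the field.
\end{fact}

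The first paragraph of the next proof follows \cite[Remark 4.9]{G}. The three steps after it settle a point not discussed there, namely whether the operator extends from $K[V]$ to $K(V)$. This is automatic if $\ker\pi$ is nilpotent, but in general it is not first-order. For instance, extend an endomorphism $\sigma$ of $K$ to $K[X]$ by $X\mapsto c\in K$; the result extends to $K(X)$ exactly when $c$ is transcendental over $\sigma(K)$. The maps $\rho\circ\partial$ below are a version of the associated endomorphisms of \cite{MS}.

\begin{prop}\label{definable}
Under Assumption \ref{ass2}, the classes of all extensions, of separable extensions and of regular extensions of $\bv$-fields are definable.
\end{prop}
\begin{proof}
Let $K$ be a $\bv$-field and let $(f,s)$ be polynomial data of a fixed size. Extend $\partial$ to $K[X]$ by $X_i\mapsto s_i$. A fixed $\lb$-term, evaluated at $X_i$ or $f_j$, is a polynomial of bounded degree whose coefficients are terms in the code. So by Fact \ref{bounds} one formula says that $I=(f)$ is prime, that the coordinates of all $\partial(f_j)$ lie in $I$, and that all $\theta(b_i)$ hold in $K[b]=K[X]/I$. Assume this. By Definition \ref{iter}(1), we have a $\bv$-variety if and only if $\partial$ extends to $K(b)$. Let $\Omega\supseteq K(b)$ be algebraically closed and of infinite transcendence degree over $K$.

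\emph{Step 1: characters.} The $\Omega$-algebra $\be(\Omega)$ has dimension at most $e$, because $r$ linearly independent elements give an injective polynomial map $\Omega^r\to\Omega^e$ (compare \cite[Section 2]{GK}). So it has finitely many characters, that is, $\Omega$-algebra maps $\rho\colon\be(\Omega)\to\Omega$, and its units are the elements on which no character vanishes. A character is specified by a basis and its values on that basis, so the characters form a finite family definable over $k$ in the field $\Omega$. Since $k^\alg\preceq\Omega$, each of them is definable over $k^\alg$. In particular, $\rho(u)$ is always algebraic over $k(u)$, and $\sigma=\rho\circ\partial|_K$ embeds $K$ into $K^\alg$.

\emph{Step 2: for each character, $\sigma(K)^\alg=K^\alg$.} Take $t\in\Omega$ transcendental over $K$ and extend $\partial$ from $K$ to $K[t]$ by $\partial(t)=\iota(t)$. For a nonzero polynomial $P$ over $K$ and any character we have $\rho(\partial(P(t)))=P^\sigma(t)\neq0$. By Lemma \ref{units}, $\partial$ extends to $K(t)$, which is a $\bv$-field by Definition \ref{iter}.

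Let $c\in K$. By Assumption \ref{ass2}, some finitely generated $\partial$-stable $K$-subalgebra $S$ of $K(t)$ contains $t$ and $1/(t-c)$. By B\'ezout's identity $S=K[t,1/P(t)]$, where $P$ is the product of the reduced denominators of the generators, and $P(c)=0$. If $z\in\Omega$ and $P(z)\neq0$, then the substitution $t\mapsto z$ sends the unit $\partial(P(t))$ of $\be(S)$ to a unit of $\be(\Omega)$, and applying $\rho$ gives $P^\sigma(z)\neq0$. So every root of $P^\sigma$ is a root of $P$. The two polynomials have equally many distinct roots, hence $P^\sigma(c)=0$ and $c\in\sigma(K)^\alg$.

\emph{Step 3: the formula.} By Step 1 and Lemma \ref{units}, $\partial$ extends to $K(b)$ if and only if each $\rho\circ\partial$ is injective on $K[b]$. The image of this map is $\sigma(K)[w]$, where $w_i=\rho(s_i(b))$. A proper quotient of $K[b]$ has smaller dimension, so by Step 2 injectivity means that $\trdeg_K w=\dim V$. This is equivalent to finiteness of
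\[
Z_\rho=\{x\in V(\Omega):\ \rho(s_i(x))=\rho(s_i(b))\text{ for all } i\},
\]
a set definable over $K(w)^\alg$. Indeed, $w$ is algebraic over $K(x)$ for each $x\in Z_\rho$. So if $\trdeg_K w=\dim V$, then every point of $Z_\rho$ is algebraic over $K(w)$ and $Z_\rho$ is finite. If $Z_\rho$ is finite, then its point $b$ is algebraic over $K(w)$ and $\trdeg_K w=\dim V$. By uniform finiteness and quantifier elimination for algebraically closed fields, ``every $Z_\rho$ is finite'' is a fixed Boolean combination of polynomial equations over $k$ in $b$ and the code. Each equation asserts membership in $I$, so Fact \ref{bounds} applies. Thus the class of all extensions is definable.

Finally, $K\subseteq K(V)$ is separable (respectively regular) if and only if $IK^\alg[X]$ is radical (respectively prime). By Fact \ref{bounds} and quantifier elimination in $K^\alg$, these are quantifier-free conditions on the code.
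\end{proof}

\subsection{Comonads and local operators}

We consider two kinds of pairs $(\be,\varphi)$.
\begin{enumerate}
\item[(I)] The iterativity condition consists of identities $\partial_i\partial_j x=\mu_{ij}(\partial x)$, one for each pair $i,j$, where the $\mu_{ij}$ are polynomials over $k$. This is the case of a comonad in \cite{G}.
\item[(II)] The operator is a pair $\partial=(\delta,\gamma)$. Here $\delta$ is a $\be_0$-operator for a coordinate $k$-algebra scheme $\be_0$ in which every $u\in\ker\pi$ is nilpotent, with $u^p=0$ if $\operatorname{char}k=p>0$. The second part is a $k$-algebra map $\gamma\colon L\to L\otimes_k H$ for a finite-dimensional commutative bialgebra $H$, with the counit as first coordinate. The condition $\varphi$ says that $\gamma$ is coassociative and that
\begin{equation}\label{commute}
\be_0(\gamma)\circ\delta=\delta_H\circ\gamma,
\end{equation}
where $\delta_H$ is the $\be_0$-operator on $L\otimes_k H$ given by $\delta$ on $L$ and by $\iota$ on $H$.
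\end{enumerate}
In (II) both identities compare ring homomorphisms and hold for the trivial operators, so $\varphi$ is an iterativity condition. For a Hopf algebra $H$ they describe a finite group scheme acting by $\be_0$-automorphisms, and for $H=k$ they impose nothing on $\delta$.

\begin{fact}[{Jacobson--Bourbaki, see \cite[Chapter I]{J}}]\label{JB}
Let $A$ be a ring of additive endomorphisms of a field $L$ which contains the multiplications by elements of $L$ and has finite dimension as a left $L$-vector space. Then $L$ has finite degree over the subfield of elements commuting with $A$.
\end{fact}

The construction of $\delta'$ below adapts the extension arguments of \cite{PP} and \cite[Section 2]{BHKK}. We perform it on $\gamma$-invariant generators, so that \eqref{commute} is preserved.

\begin{theorem}\label{examples}
Let $(\be,\varphi)$ be of kind {\rm(I)} or {\rm(II)}, and let $\ce$ be the class of all, of separable or of regular extensions. Then the $\ce$-closed $\bv$-fields form an elementary class, given by the Axioms for $\ec$.
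\end{theorem}
\begin{proof}
By Theorem \ref{main} and Proposition \ref{definable} it suffices to check the two assumptions. We always find $F$ inside $L$, so separability and regularity are inherited.

In case (I) the algebra $K[\partial a]$ is $\partial$-stable, and so is its fraction field by Lemma \ref{units}. This gives both assumptions. In case (II) the same observation applies to $\gamma$. From now on $\iota$ and $\pi$ refer to $\be_0$. An element $u\in\be_0(R)$ is a unit whenever $\pi(u)$ is, since $u-\iota(\pi(u))$ is nilpotent.

\emph{Assumption \ref{ass2}.} Enlarge $a$ so that $K[a]$ is $\gamma$-stable. Let $g\in K[a]$ be a common denominator of $\delta a$, and let $N\in K[a]$ be the determinant of multiplication by $\gamma(g)$ on $K[a]\otimes_k H$. By Cramer's rule, the $\gamma$-stable algebra $R=K[a,\gamma(1/g)]$ equals $K[a,1/N]$. It contains $1/g$, so $\delta(K[a])\subseteq\be_0(R)$. Moreover $\delta(N)$ is a unit of $\be_0(R)$, so $R$ is also $\delta$-stable.

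\emph{Assumption \ref{ass1}.} The coordinates of $\gamma$ span over $L$ a ring of additive endomorphisms, by multiplicativity and coassociativity. By Fact \ref{JB}, $L$ has finite degree over a subfield $C$ on which $\gamma(x)=x\otimes1$. Enlarge $a$ so that it spans $L$ over $C$ and $E=K(a)$ is $\gamma$-stable. Choose a finite tuple $c$ from $C$ such that $F=E(c)$ contains $\delta a$. Then $F$ is $\gamma$-stable and $\delta(E)\subseteq\be_0(F)$. We claim that some subtuple $t$ of $c$ has the following properties:
\begin{enumerate}
\item[(a)] $\delta|_E$ extends to a $\be_0$-operator $\delta'$ on $F$ with $\delta'(t_i)=\iota(t_i)$ for all $i$;
\item[(b)] for any $k$-algebra $S$, two ring homomorphisms $F\to\be_0(S)$ which agree on $E(t)$ and are congruent modulo $\ker\pi$ are equal.
\end{enumerate}
In characteristic zero, let $t$ be a transcendence basis of $F$ over $E$. The rule in (a) extends $\delta|_E$ to $E[t]$, and then to $E(t)$ since nonzero elements go to units. The field $F$ is generated over $E(t)$ by a simple root of its minimal polynomial. Simple roots lift uniquely modulo a nil ideal (Hensel's lemma), which gives (a) and (b).

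In characteristic $p$, let $t$ be a minimal subtuple generating $F$ over $EF^p$, so that $F\cong EF^p[T]/(T_i^p-t_i^p)_i$. We have $\delta(x^p)=\iota(x)^p$ for all $x\in L$. Hence $\delta$ maps $EF^p$ into $\be_0(F)$, and $T_i\mapsto\iota(t_i)$ respects the relations. This gives (a). The maps in (b) agree on $F^p$, hence on $EF^p(t)=F$.

Now consider the two sides of \eqref{commute} for $(F,\delta',\gamma)$. Both reduce to $\gamma$ modulo $\ker\pi$, and both send $t_i$ to $\iota(t_i\otimes1)$. They agree on $E$, because $E$ is $\gamma$-stable and $\delta'=\delta$ there. By (b) they are equal, so $(F,\delta',\gamma)$ is the required $\bv$-field.
\end{proof}

\begin{remark}
Theorem \ref{examples} is our version of the application to ``nice pairs'' in \cite[Theorem 5.14]{G}, where the varieties are to be understood as being of type $\ce$. It covers all the theories listed in \cite[Remark 6.2]{G}. The definition of a nice pair speaks of an action of a comonad on $\be_0$ without making this notion precise. We have treated an arbitrary comonad when $\be_0$ is trivial, and comonads of the form $-\otimes_k H$ otherwise. For other comonads acting on a nontrivial $\be_0$ we have not checked the assumptions. Theorem \ref{main} itself carries no such restriction.
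\end{remark}

\end{document}
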